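\documentclass{article}
\usepackage{amsmath}
\begin{document}
\title{Supercritical Hopf Bifurcation of a Needle Crystal\\ with Competing Anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We derive the onset of tip oscillation analytically from the sharp-interface limit of a phase field model. The undercooling is slightly above one, and a four-fold kinetic anisotropy competes with an eight-fold surface tension anisotropy. The growth reduces asymptotically to a two-parameter equation, whose threshold, frequency and critical mode are obtained in closed form. We prove that this equation has a Hopf bifurcation, which is supercritical near one end of the threshold curve, and we calculate the Landau coefficient there.
\end{abstract}

\section{Introduction}
A crystal growing into an undercooled melt often forms needles whose tips advance at constant speed. In the usual picture the tip is stable, and side branches are amplified noise.\cite{langer} Whether a free tip can instead oscillate by itself is an old question.

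Several studies indicate that it can when the anisotropies of the surface tension and the kinetics compete. Liu and Goldenfeld found a linear instability in the boundary layer model,\cite{liu} and Ihle found oscillations by front tracking.\cite{ihle} Sakaguchi and Tokunaga simulated a phase field model and saw an oscillation whose amplitude rises continuously from zero. They conjectured that the transition is a supercritical Hopf bifurcation.\cite{st} Their kinetic dendrites, in contrast, oscillated without saturating. Later simulations found deterministic oscillations with anisotropic kinetics,\cite{li} in directional solidification,\cite{ekg} and for tips with corners.\cite{nani} On the analytical side, Xu's interfacial wave theory predicts oscillatory modes from a linear stability analysis.\cite{xu} To our knowledge, the nonlinear saturation of a free tip has not been derived from the equations of solidification.

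In this work we derive it, using the model and the anisotropy functions of Ref.~\cite{st} in a regime accessible to analysis. The undercooling is slightly above one, where needles are rounded wedges.\cite{bt,tgo} We obtain the exact threshold (\ref{hopf}) and the amplitude law (\ref{landau}). The reduction to Eq.~(\ref{sh}) is made by matched asymptotic expansions, without error bounds. The spectrum and the bifurcation of Eq.~(\ref{sh}) are then established rigorously. The regime is not that of the simulations in Ref.~\cite{st}, whose undercooling was $0.65$--$0.7$.

\section{Hopf bifurcation of needle patterns in the sharp-interface limit}
\subsection{Interface equation}
The order parameter $p$ and the temperature $u$ obey
\begin{align}
\tau p_t&=\{p-\lambda u(1-p^2)\}(1-p^2)+(W^2p_x-WW'p_y)_x+(W^2p_y+WW'p_x)_y,\nonumber\\
u_t&=D\nabla^2u+p_t/2,
\end{align}
with $u\to-\Delta$ in the melt. Here $W$ and $\tau$ depend on the angle $\theta$ of the interface normal. In the sharp-interface limit,\cite{kr} $u$ diffuses in both phases, the heat flux jumps by the normal velocity $v$, and the interface temperature is $u_i=-d\kappa-\beta v$, where $\kappa$ is the curvature. For $\lambda\ll D$ the coefficients are $d=d_0(W+W'')$ and $\beta=\beta_0\tau/W$, with $d_0=\beta_0=5\sqrt2/(8\lambda)$. We take $W=1+e_8\cos8\theta$ and $\tau=W(1+e_k\cos4\theta)$, so that
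\begin{equation}
d=d_0(1-63e_8\cos8\theta),\qquad \beta=\beta_0(1+e_k\cos4\theta).\label{aniso}
\end{equation}
For $e_k<0$ and $-1/63<e_8<0$, the kinetics favors $\theta=0$ and the surface tension favors $\theta=\pm\pi/8$.

Let $\epsilon=\Delta-1$ be small and positive. We consider $\beta v=O(\epsilon)$, and shapes that vary over lengths $D/(\epsilon v)$ and times $D/(\epsilon v^2)$. The flux into the solid is then $O(\epsilon^2)$. In the liquid, $\Theta=u+\Delta$ obeys
\[
\dot\Theta-v\Theta_n=D(\Theta_{nn}+\kappa\Theta_n)+O(\epsilon^2),
\]
where $n$ is the distance from the interface and the dot follows the normal motion. To leading order $\Theta=e^{-vn/D}$. Integrating over $n>0$ with $-D\Theta_n(0)=v$ gives $\Theta(0)=1-D\kappa/v+D\dot v/v^3$. Hence
\begin{equation}
D\dot v/v^3+\beta v+(d-D/v)\kappa=\epsilon.\label{bl}
\end{equation}
Boundary layer equations of this kind are well known.\cite{blm,mmt,ud}

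We describe a convex crystal by the distance $P(\theta,t)$ of its tangent from the origin. Then $v=P_t$, $\rho=1/\kappa=P+P_{\theta\theta}$ and $\dot v=v_t-\kappa v_\theta^2$, so that
\begin{equation}
(\epsilon-\beta v-Dv_t/v^3)\rho=d-D/v-Dv_\theta^2/v^3.\label{sup}
\end{equation}

\subsection{Steady needle and its damping}
A steady needle has $v=V\cos\theta$, and Eq.~(\ref{sup}) gives
\begin{equation}
\rho=\frac SF,\qquad S=d-\frac{D}{V\cos^3\theta},\qquad F=\epsilon-V\beta\cos\theta .
\end{equation}
The flanks become straight where $F$ vanishes. Let $\beta\cos\theta$ have its maximum at $\pm\theta_0\ne0$. We study the slowest wedge, $V=\epsilon/(\beta(\theta_0)\cos\theta_0)$, whose flanks join smoothly onto the kinetic growth shape $v=\epsilon/\beta$ of a compact crystal. For this wedge $F$ has a double zero at $\theta_0$. We assume $S>0$ for $|\theta|\le\theta_0$. Then $dv/D>1$, so there is no Mullins--Sekerka instability.\cite{mmt,ud}

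A perturbation $w(\theta)e^{\sigma t}$ of $P$ obeys
\begin{equation}
w''+w=\frac{\sigma}{F}(2gw'+g'w)+\frac{S}{F^2}\Bigl(\beta\sigma+\frac{D\sigma^2}{v^3}\Bigr)w,\qquad g=\frac{DV\sin\theta}{v^3}.\label{lin}
\end{equation}
With $w=\psi\exp(\sigma\int g\,d\theta/F)$, this becomes
\begin{equation}
\psi''+\psi=(\sigma^2\Lambda+\sigma\Gamma)\psi,\qquad
\Lambda=\frac{DS/v^3+g^2}{F^2},\qquad \Gamma=\frac{\beta S+gF'}{F^2}.\label{psi}
\end{equation}
If ${\rm Re}\,\sigma\ge0$, $\sigma\ne0$ and $w$ is bounded, $\psi$ decays exponentially along the flanks. Therefore
\[
\int(|\psi'|^2-|\psi|^2)\,d\theta+\sigma\int\Gamma|\psi|^2d\theta+\sigma^2\int\Lambda|\psi|^2d\theta=0 .
\]
The first integral is at least $[(\pi/2\theta_0)^2-1]\int|\psi|^2d\theta$, which is positive. Two conclusions follow for any anisotropy. Instability requires the damping $\Gamma$ to be negative somewhere. Also, a positive eigenvalue is at least $[(\pi/2\theta_0)^2-1]/\max(-\Gamma)$, so no real eigenvalue can enter through zero.

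\subsection{Equation for the shoulders}
Since $gF'<0$ just inside $\theta_0$, the damping is negative there if $S$ has a deep minimum near $\theta_0$. We call this part of the needle the shoulder. We define, with all quantities evaluated at $\theta_0$,
\begin{gather}
m=\tan\theta_0,\qquad v_0=V\cos\theta_0,\qquad \ell=\frac D{v_0},\qquad k=-\frac{(\beta\cos\theta)''}{2\beta\cos\theta},\nonumber\\
\eta=\sqrt{\frac{2S}{S''}},\qquad b=\frac{S}{2mk\eta\ell},\qquad \mu=\frac{\eta S'}{S}.\label{par}
\end{gather}
We let $\eta\to0$ at fixed $b$ and $\mu$, with $\epsilon\ll\eta$. In the variable $z=(\theta_0-\theta)/\eta$,
\[
F\simeq\epsilon k\eta^2z^2,\qquad S\simeq S(\theta_0)(1-\mu z+z^2).
\]
The condition $S>0$ is guaranteed by $|\mu|<2$, which we assume.

The functions (\ref{aniso}) realize this limit. At $e_k=-(\sqrt2-1)/4$ we have $\theta_0=\pi/8$ and $k=(7-4\sqrt2)/2$. Let $\delta=1+63e_8$ be small, so that $d\simeq d_0[\delta+32(\theta-\pi/8)^2]$ near $\pi/8$. Then $S(\theta_0)$ is small when $\epsilon\simeq D/(\delta\cos^2\theta_0)$, and $\eta\simeq mkb\delta\cos^2\theta_0/16$. All the approximations are consistent for $\lambda\ll D\ll\delta^2\ll1$. Relative changes of order $\delta$ in $\epsilon$ and $e_k$ produce any required $b$ and $\mu$. In particular, increasing $|e_k|$ at fixed $\Delta$ moves $\theta_0$ outward while $V$ is stationary. It thus increases $\mu$ along a curve $b^2(1-\mu^2/4)={\rm const}$.

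Let $\tilde P$ be $P$ measured from an origin that moves with the steady shoulder. We put
\[
v=V\cos\theta+v_0k\eta^2U,\qquad -\tilde P_\theta=LX,\qquad L=2mb\ell/\epsilon,
\]
and from now on measure time in units of $t_0=2m\ell/(\epsilon v_0k\eta)$. Thus $X$ is the position along the shoulder, and $\rho\simeq LX_z/\eta$. Up to relative errors $O(\eta)$, the left side of Eq.~(\ref{sup}) is $S(\theta_0)(z^2-U)X_z$ and the right side is $S(\theta_0)(1-\mu z+z^2-U_z/b)$. The identity $v=P_t$ gives $U_z=bX_t$. We obtain
\begin{equation}
X_t+(z^2-U)X_z=1-\mu z+z^2,\qquad U_z=bX_t.\label{sh}
\end{equation}
The time average $\bar U$ of a periodic solution is independent of $z$. It represents a shift of the mean tip speed, and it is zero for the wedge considered here.

The steady solution is $U=0$, $X_z=R(\xi)$, where $\xi=1/z$ and $R=1-\mu\xi+\xi^2$. The deviation $\chi$ of $X$ from it satisfies
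\begin{equation}
\chi_t-\chi_\xi=U(R-\xi^2\chi_\xi),\qquad \xi^2U_\xi=-b\chi_t.\label{chi}
\end{equation}
We require the oscillation to decay on the flank, $\xi\to\infty$.

The condition at $\xi\to0$ comes from the tip region, where $\varphi=\theta_0-\theta=O(1)$. There the perturbation is linear and $S=O(\ell/\eta)$, so Eq.~(\ref{lin}) reduces to
\[
w''+w=\frac{\sigma\beta S}{t_0F^2}\,w .
\]
The coefficient on the right behaves as $b\sigma/\varphi^2$ for small $\varphi$. The even solution with $w=1$ at the tip therefore behaves as $c\varphi^{-\nu}$, where
\begin{equation}
\nu=-\tfrac12+\sqrt{\tfrac14+b\sigma}.
\end{equation}
For ${\rm Re}\,\sigma\ge0$ we have $c\neq0$. Otherwise $w\sim\varphi^{1+\nu}$, and multiplying the equation by $\bar w$ and integrating would give $\sigma<0$. Matching therefore excludes the solution $z^{1+\nu}$ on the shoulder, and $U$ must be bounded as $\xi\to0$.

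Much faster perturbations, $|\sigma|\gg1$, follow the WKB solution of Eq.~(\ref{psi}) over the whole needle. That solution is not reflected and cannot satisfy the parity condition at the tip, so they give no further unstable modes.

\subsection{Exact threshold}
For $U=w(\xi)e^{\sigma t}$, the linearization of Eq.~(\ref{chi}) is
\begin{equation}
{\cal L}w\equiv w''+(2/\xi-\sigma)w'-b\sigma R\xi^{-2}w=0.\label{L}
\end{equation}
Let ${\rm Re}\,\sigma\ge0$ and $\sigma\ne0$, and put
\[
Z=\sqrt{1+4b/\sigma},\qquad q=2b/(Z+1),\qquad M=1+b\mu .
\]
Then ${\rm Re}\,Z>1$, and $\nu$, $q$ and $q+\sigma=2b/(Z-1)$ all have positive real parts. The solution bounded at $\xi=0$ is
\[
w=\xi^\nu e^{-q\xi}\,{}_1F_1(\alpha;2\nu+2;\sigma Z\xi),\qquad \alpha=\nu+1-M/Z .
\]
It grows like $e^{(q+\sigma)\xi}$ unless $\alpha=-n$ with $n=0,1,\dots$. The eigenvalues are thus given by
\begin{equation}
M=Z(\nu+n+1).\label{disp}
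\end{equation}

The product $Z(\nu+\frac12)$ has positive real part, and its square is $\frac14+4b^2+b(\sigma+1/\sigma)$. Its real part therefore exceeds $2b$, and Eq.~(\ref{disp}) implies $M>2b+n+\frac12$. Since $M<1+2b$, only $n=0$ is possible. For real $\sigma>0$ the product is at least $\frac12+2b$, which would give $M>1+2b$. Hence no unstable eigenvalue is real.

For $n=0$, eliminating $\nu$ and $\sigma$ gives
\begin{equation}
Z^3-(M-4b^2/M)Z^2-Z+M=0.\label{cubic}
\end{equation}
Conversely, for $M>0$, every root in the region ${\rm Re}\,Z>0$, ${\rm Re}\,Z^2\ge1$ is an eigenvalue. Indeed, the other branch of $\nu$ would give $M/Z=-\nu$, whose real part has the wrong sign.

Now $Z=1$ is never a root, so roots cross the boundary of this region only as a pair $Z=s\pm i\sqrt{s^2-1}$ with $s>1$. The linear coefficient of Eq.~(\ref{cubic}) then forces the third root to be $-s$. The other coefficients give $M=s(2s^2-1)$ and $4b^2=M(M-s)$, and so $\sigma=\pm i\omega$ with $\omega^2=4s^2-2$. The threshold is therefore
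\begin{equation}
b=\frac{\omega}{8}\sqrt{\omega^4-4},\qquad 1+b\mu_c=\frac{\omega^2}{4}\sqrt{\omega^2+2},\qquad \omega>\sqrt2,\label{hopf}
\end{equation}
and the critical mode is $w=\xi^\nu e^{-q\xi}$. Each $b$ has exactly one threshold. For small $b$, $\omega\simeq\sqrt2$ and $\mu_c\simeq5b$. The condition $\mu_c<2$ is equivalent to $2s^3-2s^2-3s-1<0$, that is, to $b<b_*\simeq5.6$.

The region contains no root for $0<M\le\frac12$, by the inequality above. It contains two for large $M$, one near $M$ and one just above $1$. Hence there is no unstable eigenvalue for $\mu<\mu_c$, and exactly one complex pair for $\mu_c<\mu<2$. The crossing is transversal, because at $\sigma=i\omega$ both terms of
\[
\frac{d\ln M}{d\sigma}=-\frac{2b}{\sigma(\sigma+4b)}+\frac{b}{(2\nu+1)(\nu+1)}
\]
have positive real parts.

\subsection{Amplitude of the oscillation}
The Appendix shows that, for every $b<b_*$, a branch of periodic solutions of Eq.~(\ref{sh}) bifurcates at $\mu_c$. If $a$ is the amplitude of the first harmonic of $U$ at $z=1$, the branch has
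\[
\mu=\mu_c+\mu_2a^2+O(a^4).
\]
The Appendix also shows that $\mu_2$ may be calculated by expanding in $b$, with $\mu=O(b)$.

It is convenient to allow a mean value $\bar U=O(a^2)$ temporarily. At third order in $a$, it enters only through a shift of the linear threshold. We first find this shift, and then construct nonlinear solutions with one particular $\bar U$.

With $f=z^2-\bar U$, the linearized equation is
\[
fw_{zz}+\sigma w_z-b\sigma(1-\mu z+z^2)w/f=0 .
\]
It is solved by $w_z/w=(q-\nu z)/f$ if
\[
\nu^2+\nu=b\sigma,\qquad q^2+\sigma q+\nu\bar U=b\sigma,\qquad \sigma\nu+2q(\nu+1)=b\sigma\mu .
\]
The first two conditions give, up to $O(b^3)$,
\[
\nu=b\sigma-b^2\sigma^2,\qquad q=b(1-\bar U)+b^2\sigma\bar U-b^2(1-\bar U)^2/\sigma .
\]
We insert these in the third, and use $\sigma^2=-2(1-\bar U)$ in the correction terms. This yields
\begin{equation}
\sigma^2+[\,b(5-3\bar U)-\mu\,]\sigma+2(1-\bar U)=O(b^2).\label{shift}
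\end{equation}
The shift of the threshold is $-3b\bar U$.

Next, let $\zeta(t)$, $A(t)$ and $C_n(t)$ be unknown functions, and put $Y=z-\zeta$ and $B=\zeta^2-\dot\zeta$. We try
\begin{align*}
X&=z-\frac AY-\mu\ln Y+b\Bigl[G\ln Y+\sum_{n=2}^4\frac{C_nA^n}{Y^n}\Bigr],\qquad G=\frac{\dot A}{Y}+\frac{A\dot\zeta}{Y^2},\\
U&=B-b\Bigl(\dot A\ln Y-\frac{A\dot\zeta}{Y}\Bigr).
\end{align*}
Then $U_z=bX_t$ holds to first order in $b$, and $\chi\to0$ as $z\to\infty$. With ${\cal D}=\partial_t+(z^2-B)\partial_z$, the remaining equation is
\[
{\cal D}X-(U-B)X_z=1-\mu z+z^2,
\]
and we have ${\cal D}Y=Y^2+2\zeta Y$. At order $b^0$ it requires $B=A-1$ and $\dot A=2\zeta A$. Differentiating the order $b^0$ equation in time gives ${\cal D}G=-\dot AX_z$, so the logarithms cancel at order $b$. The powers $Y^0,\dots,Y^{-4}$ then give, to first order,
\begin{gather}
\dot\zeta=\zeta^2+1-A+\mu\zeta-b\dot A,\qquad \dot A=2\zeta A+2b(\zeta\dot A-A^2C_2),\label{ode}\\
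\dot C_2=3AC_3-2\zeta\dot\zeta/A,\qquad \dot C_3=4AC_4+\dot\zeta/A,\qquad \dot C_4=0.\label{C}
\end{gather}

For $b=\mu=0$, Eq.~(\ref{ode}) conserves $E=(1+\zeta^2)/(2A)+\frac12\ln A$, and its orbits around $(\zeta,A)=(0,1)$ are closed. To first order,
\[
\dot E=\mu\zeta^2/A-2b\zeta^2-2b\zeta^2\dot\zeta/A+b\dot\zeta C_2 .
\]
An orbit remains periodic to this order if and only if $\langle\dot E\rangle=0$, where the average is over the unperturbed orbit. Periodicity of $C_3$ requires $C_4=-\langle\zeta^2/A\rangle/(2\langle A\rangle)$, and periodicity of $C_2$ fixes the additive constant in $C_3$. Two integrations by parts give
\[
\langle\dot\zeta C_2\rangle-2\langle\zeta^2\dot\zeta/A\rangle=-\tfrac32\langle\dot AC_3\rangle=\tfrac32\langle A\dot C_3\rangle=6C_4\langle A^2\rangle .
\]
The condition $\langle\dot E\rangle=0$ is therefore
\[
\frac\mu b=\frac{2\langle\zeta^2\rangle}{\langle\zeta^2/A\rangle}+\frac{3\langle A^2\rangle}{\langle A\rangle}.
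\]
Averaging the time derivatives of $\zeta$, $A\zeta$ and $\zeta^3/A$ gives
\[
\langle A\rangle=1+\langle\zeta^2\rangle,\qquad \langle A^2\rangle=\langle A\rangle+3\langle A\zeta^2\rangle,\qquad
\langle\zeta^2\rangle=\langle\zeta^2/A\rangle+\tfrac13\langle\zeta^4/A\rangle .
\]
Hence, to leading order in $b$, these solutions have
\begin{equation}
\bar U=\langle\zeta^2\rangle,\qquad \frac\mu b=5+\frac{2\langle\zeta^4/A\rangle}{3\langle\zeta^2/A\rangle}+\frac{9\langle A\zeta^2\rangle}{\langle A\rangle}.\label{mel}
\end{equation}

For small amplitude, $A\simeq1+a\cos\sqrt2t$ and $\zeta\simeq-(a/\sqrt2)\sin\sqrt2t$. Equation (\ref{mel}) becomes $\bar U=a^2/4$ and $\mu/b=5+5a^2/2$. The value $5$ agrees with Eq.~(\ref{hopf}). Removing the shift $-3b\bar U$, we obtain for the needle with $\bar U=0$
\begin{equation}
\mu_2=\tfrac{13}{4}\,b+O(b^2).
\end{equation}
This is positive, so the bifurcation is supercritical for all sufficiently small $b$. With the growth rate from Eq.~(\ref{shift}), the amplitude equation and its stable solution are, to leading order in $b$,
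\begin{equation}
\frac{da}{dt}=\frac{\mu-\mu_c}{2}\,a-\frac{13b}{8}\,a^3,\qquad a=2\sqrt{\frac{\mu-\mu_c}{13b}}.\label{landau}
\end{equation}
The oscillation reaches the tip through the matching of Sec.~2.3. For small $b$ we have $c\simeq\cos\theta_0$. The tip speed then oscillates with relative amplitude $k\eta^{2+{\rm Re}\,\nu}a$ and period $\sqrt2\pi t_0$.

The mechanism can be read from Eq.~(\ref{bl}). Capillary waves run along the interface at speed $v\sqrt{dv/D-1}$, while the growth sweeps them away from the tip at speed $V\sin\theta$. The two speeds balance where $S=0$. A minimum of the surface stiffness therefore almost arrests the waves running toward the tip. The kinetic anisotropy amplifies them where $\Gamma<0$, as in the roll wave instability of a stream.\cite{whitham} Since $\mu_c>0$, oscillation requires the minimum of $S$ to lie between the tip and flank orientations.

\section{Summary and discussion}
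We have derived a transition from a steady needle to an oscillating tip, of the type conjectured in Ref.~\cite{st}. For the shoulder equation (\ref{sh}), a Hopf bifurcation occurs along the explicit curve (\ref{hopf}) for $0<b<b_*$. It is supercritical for small $b$, with the amplitude (\ref{landau}). The needle is a kinetic one, so saturation is not confined to surface tension dendrites.

We imposed mirror symmetry, as in the simulations of Ref.~\cite{st}. The matching argument applies equally to odd modes, so the two shoulders have the same threshold and oscillate independently at leading order. The choice between symmetric and antisymmetric oscillation is made at a higher order, which we have not calculated.

The result has definite limits. It does not settle the conjecture for four-fold surface tension dendrites at $\Delta=0.7$. The oscillation is weak and decays along the stable flanks, so it does not produce developed side branches. The stability of the cycle has been shown only through the amplitude equation, and the sign of $\mu_2$ for larger $b$ remains open. Equations (\ref{par}), (\ref{hopf}) and (\ref{landau}) contain no adjustable constants, and they could be tested by simulation.

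\appendix
\section{Existence of the periodic solutions}
We use the Lyapunov--Schmidt proof of the Hopf theorem.\cite{cr} Equation (\ref{chi}) is quasilinear and hyperbolic, and we avoid a loss of derivatives by working with functions analytic in a narrow sector $|\arg\xi|<\gamma$. Let $\|\cdot\|$ be the supremum norm there.

Put $K=\chi_\xi$ and $N=-\xi^2UK$, and expand in harmonics $e^{ij\omega t}$. For $j=0$ we have $U_0=0$ and $K_0=-N_0$. For $j>0$ and $\sigma=ij\omega$,
\begin{equation}
{\cal L}U_j=b\sigma N_j/\xi^2,\qquad K_j=-\xi^2U_j'/b-RU_j-N_j,\label{harm}
\end{equation}
and negative $j$ follow by conjugation. We claim that for $j\ge2$ there is a unique solution with
\begin{equation}
\|(1+\xi)^2U_j\|+\|\xi^2U_j'\|\le C\|N_j\|.\label{est}
\end{equation}
Here $C$ is independent of $j$, and $(\omega,\mu)$ ranges over a small complex neighborhood of the threshold values. Below, $C$ and $c$ denote positive constants.

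For large $j$, write
\[
{\cal L}=(\partial-Q_+)(\partial-Q_-)+Q_-'+\frac2\xi\partial,\qquad
Q_\pm=\frac\sigma2\Bigl[1\pm\sqrt{1+\frac{4bR}{\sigma\xi^2}}\,\Bigr].
\]
Since $|\mu|<2$, $|R|$ is comparable to $(1+|\xi|)^2$ and $\arg(R/\xi^2)=O(\gamma)$. For $|\arg\sigma-\pi/2|<\gamma/2$, the argument of $Q_+$ lies between $\pi/4-O(\gamma)$ and $\pi/2+\gamma/2$. Using $Q_+Q_-=-b\sigma R/\xi^2$, we obtain
\begin{gather*}
{\rm Re}(Q_+e^{-i\gamma})\ge c|Q_+|,\qquad {\rm Re}(-\xi Q_-)\ge c|\xi Q_-|,\qquad |\xi Q_-'|\le C|Q_-|,\\
|\xi Q_+|\ge c|\sigma|^{1/2}(1+|\xi|),\qquad c\le|Q_-|\le C|R/\xi^2| .
\end{gather*}
Let $h=(1+|\xi|)^{-2}$, and suppose the forcing is bounded by $|Q_+Q_-|h$. The forcing in Eq.~(\ref{harm}) has this bound, up to a factor $C\|N_j\|$. We invert $\partial-Q_+$ by integrating from infinity along the ray $\xi+se^{-i\gamma}$, $s>0$. The result is bounded by $C|Q_-|h$. We then invert $\partial-Q_-$ by integrating radially from $0$, which gives $|U_j|\le Ch$ and $|U_j'|\le C|Q_-|h$. The remainder $Q_-'U_j+2U_j'/\xi$ is smaller than the assumed bound on the forcing by a factor $C/|\xi Q_+|=O(|\sigma|^{-1/2})$. A Neumann series gives (\ref{est}).

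For each of the finitely many remaining $j$, the same construction gives a decaying particular solution at large $|\xi|$. Near $\xi=0$, variation of constants gives a bounded one, because the exponents $\nu$ and $-1-\nu$ have real parts of opposite signs. The two are matched by adding the corresponding homogeneous solutions, whose Wronskian vanishes only at eigenvalues. By Sec.~2.4 it is nonzero for $j\ge2$. For $j=1$ it is a nonzero multiple of $\alpha$ near the threshold.

For $j=1$ we impose $U_1(1)=a/2$, and subtract from $N_1$ an unknown multiple $r$ of a fixed function outside the range. By (\ref{harm}) and (\ref{est}), the relation $N=-\xi^2UK$ is then a quadratic fixed point problem in the Banach algebra with norm $\sum_j\|N_j\|$. It has a unique small solution, analytic in $(a,\omega,\mu)$. Symmetry under a shift by half a period gives
\[
r=a\,[c_1\alpha(i\omega,\mu)+O(a^2)],\qquad c_1\ne0 .
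\]
By transversality, the equation $r/a=0$ determines real $\omega$ and $\mu$ as analytic functions of $a^2$. This is the branch of periodic solutions.

It remains to justify the expansion of $\mu_2$ in $b$. Only the harmonics $j\le2$ and three orders in $a$ are involved. For $j=1,2$, Eq.~(\ref{harm}) can be written as
\begin{align*}
\chi_j(\xi)&=\int_0^{\infty e^{-i\gamma}}e^{-\sigma s}(RU_j+N_j)(\xi+s)\,ds,\\
U_j(\xi)&=U_j(1)-b\sigma\int_1^\xi\frac{\chi_j(s)-\chi_j(0)}{s^2}\,ds,
\end{align*}
together with $\chi_j(0)=0$. For small $|b|$, the two integral equations define a contraction on functions $U_j$ bounded by a multiple of $|\xi|^{-\vartheta}e^{\vartheta|\xi|}$. Here $\vartheta\ll\gamma$ is fixed, and is enlarged at each of the three orders to accommodate products.

At $b=0$, the coefficient of $U_j(1)$ in $\chi_j(0)$ is $(\sigma^2-\mu\sigma+2)/\sigma^3$. At $(\omega,\mu)=(\sqrt2,0)$ it is nonzero for $j=2$, and it has a nondegenerate zero for $j=1$. Hence $\mu_2$ is analytic in $b$ at $b=0$, and its Taylor coefficients are uniquely determined within this class of functions. The same holds if $U_0=\bar U=O(a^2)$, with $K_0=-N_0-\bar UR$. The explicit solutions of Sec.~2.5, expanded in $a$, $\bar U$ and $b$, have coefficients that are polynomials in $\xi$ and $\ln\xi$. They belong to this class, and so they give the true coefficient $13/4$.

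\end{document}
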